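\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\TCH}{{\rm TCH}}
\newcommand{\red}{{\rm red}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
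\newcommand{\inj}{\hookrightarrow}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{The optimal modulus for the cycle class map to relative $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Let $D$ be an effective Cartier divisor on a regular variety $X$ of dimension
$d$ over a field $k$ of characteristic $p \ge 0$. Gupta and Krishna constructed
an integral cycle class map $\CH^{d+n}(X|(n+1)D,n) \to K_n(X,D)$.
We show that $(n+1)D$ can always be replaced by $D + D_{\red}$, and that this is
sharp. It can be replaced by $D$ for all pairs $(X,D)$ over $k$ if and only if
$p = 0$, $n = 0$ or $[k:k^p] < p^n$. This includes all perfect fields.
For every pair, we identify the obstruction as the image of explicit maps from
differential forms at the closed points of $D$. We also construct the cycle
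class map when $X$ has arbitrary singularities along $D$.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The higher Chow groups with modulus of Binda and Saito \cite{BS} are meant to do
for relative $K$-theory what Bloch's groups do for the $K$-theory of a regular
variety. For 0-cycles, there is an evident candidate for a comparison map.
A generator of $\CH^{d+n}(X|D,n)$ is a closed point $z$ of
$(X \setminus D) \times \square^n$. Its coordinates define a symbol in
$K_n(k(z))$, which can be pushed forward to $K_n(X,D)$. The problem is to decide
whether this assignment, denoted by $cyc$, respects rational equivalence.

For $n = 0$, a cycle class map was obtained by Binda and Krishna \cite{BK};
see also \cite{RS2}. Krishna and Pelaez \cite{KP} obtained one for all $n$ when
$D$ is smooth. Binda \cite{Binda} treated divisors with normal crossing support,
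using rational coefficients and a stronger modulus condition.

The general result is due to Gupta and Krishna \cite[Theorem~1.1]{GK}.
For $X$ regular and quasi-projective, they proved that $cyc$ induces a map
\begin{equation}\label{eqn:GK}
\CH^{d+n}(X|(n+1)D,n) \to K_n(X,D),
\end{equation}
and hence a map of pro-abelian groups as $D$ runs through its multiples.
They showed that the modulus $D$ is enough rationally, and expected that some
increase is needed integrally. The bound $(n+1)D$ is used again in
\cite[\S~2.5]{GK2}, and we know of no better one in the literature.

\subsection{Main results and consequences}\label{sec:MR}
Our aim is to find how much the modulus really has to be increased.
Let $k$ be a field of characteristic $p \ge 0$ and let $n \ge 0$. A variety will
be a reduced separated $k$-scheme of finite type and of pure dimension $d \ge 1$.
We call the pair $(k,n)$ \emph{wild} if
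\[
p > 0, \qquad n \ge 1 \qquad \text{and} \qquad [k:k^p] \ge p^n,
\]
and \emph{tame} otherwise. If $k$ is perfect, then $(k,n)$ is tame for all $n$.

\begin{thm}\label{thm:Main-1}
Let $X$ be a regular variety of dimension $d$ over $k$ and let $D \subset X$ be
an effective Cartier divisor.
\begin{enumerate}
\item For every $n \ge 0$, the map $cyc$ induces a homomorphism
\[
\CH^{d+n}(X|D + D_{\red},n) \to K_n(X,D).
\]
\item If $(k,n)$ is tame, then $cyc$ induces a homomorphism
\[
\CH^{d+n}(X|D,n) \to K_n(X,D).
\]
\item If $(k,n)$ is wild, the conclusion of {\rm (2)} is false for $X = \P^d_k$
and $D = pH$, where $H$ is a hyperplane. If moreover $[k:k^p] > p^n$ and
$d \ge 2$, there is an integral hypersurface $Y \subset \P^d_k$ such that it is
false for $D = mY$ for every $m \ge 1$.
\end{enumerate}
\end{thm}

The expectation of Gupta and Krishna is thus correct exactly in the wild case.
Part (3) also shows that no rule valid over all fields and depending only on the
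multiplicities of $D$ improves on (1). An increase can be necessary even for a
reduced divisor.

We shall deduce Theorem~\ref{thm:Main-1} from a formula for the obstruction.
Let $x \in D$ be a closed point and $f$ a local equation of $D$ at $x$.
We write $\Omega^*$ for absolute K\"ahler differentials, with $\Omega^{-1} = 0$.
In \S~\ref{sec:Local}, we define a homomorphism
$\ov{\theta}_x \colon \Omega^{n-1}_{k(x)} \to K_n(X,D)$ by
\[
\ov{\theta}_x(a \dlog b_1 \wedge \cdots \wedge \dlog b_{n-1}) =
(1 + \wt{a} f) \cdot i_{x*}\{b_1, \ldots, b_{n-1}\}.
\]
Here $\wt{a} \in \sO_{X,x}$ lifts $a$. The right side is the product of a class
in relative $K_1$ with a class supported at $x$.

\begin{thm}\label{thm:Main-2}
Let $(X,D)$ be as in Theorem~\ref{thm:Main-1} and let $D' \ge D$ be a divisor.
The image of
\[
z^{d+n}(X|D',n+1) \xrightarrow{\partial} z^{d+n}(X|D',n)
\xrightarrow{cyc} K_n(X,D)
\]
is the sum of the images of the maps $\ov{\theta}_x$, where $x$ runs through the
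closed points of $D$ outside the support of $D' - D$.
\end{thm}

In particular, when $p > 0$, the map $p \cdot cyc$ is always defined on
$\CH^{d+n}(X|D,n)$. This sharpens the rational result \cite[Theorem~1.2]{GK}.

Let us say that $D' \supseteq D$ is \emph{sufficient} if $cyc$ induces a map
$\CH^{d+n}(X|D',n) \to K_n(X,D)$. The next result finds the least sufficient
divisor in the wild case when $X$ is proper and $D$ is positive enough and has
smooth components. The components need not meet transversally.

\begin{thm}\label{thm:Main-3}
Assume that $(k,n)$ is wild. Let $X$ be a regular variety and
$D = \sum_i m_i D_i$, with distinct prime divisors $D_i$ and $m_i \ge 1$. Set
$D^{\sharp} = D + \sum_{p \mid m_i} D_i$.
\begin{enumerate}
\item If every $D_i$ with $p \nmid m_i$ is regular, then $D^\sharp$ is sufficient.
\item Suppose that $X$ is proper, and that every $D_i$ with $p \mid m_i$ is
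generically smooth over $k$ and is not contained in the base locus of
$|\sum_j \lfloor m_j/p \rfloor D_j|$. Then every sufficient divisor $D' \ge D$
satisfies $D' \ge D^\sharp$.
\end{enumerate}
\end{thm}

The construction of \eqref{eqn:GK} requires $X$ to be regular along $D$
(see \cite[Remark~6.3]{GK}). Our last theorem removes this hypothesis, and also
allows $D$ to be any closed subscheme.

\begin{thm}\label{thm:Main-4}
Let $X$ be any variety over $k$. There is a coherent ideal $\sJ \subseteq \sO_X$
with zero set $X_\sing$ such that the following hold for every $n \ge 0$ and every
closed subscheme $D$ with $X \setminus D$ regular.
\begin{enumerate}
\item The subscheme defined by $\sJ \cdot \sI_D \cdot \sqrt{\sI_D}$ is sufficient.
\item If $(k,n)$ is tame, the subscheme defined by $\sJ \cdot \sI_D$ is sufficient.
\end{enumerate}
If $k$ is perfect, one can take for $\sJ$ the Jacobian ideal of $X$.
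\end{thm}

The bound in (2) is attained on a nodal curve (Example~\ref{exm:Node}).
Choosing $c \ge 1$ with $\sI_D^{c-1} \subseteq \sJ$, we obtain the following.

\begin{cor}\label{cor:Pro}
Let $D$ be an effective Cartier divisor on a variety $X$ with $X \setminus D$
regular. There is an integer $c$ such that $cyc$ induces maps
\[
\CH^{d+n}(X|(m+c)D,n) \to K_n(X,mD)
\]
for all $m \ge 1$ and $n \ge 0$.
\end{cor}

Every regular variety $U$ has a compactification whose boundary is the support of
a Cartier divisor. Passing to the limit over $m$, we get the map
$\CH^{d+n}(U,n)_c \to K_n(U)_c$ between the theories with compact support over any
field. In \cite[Corollary~6.5]{GK}, this required resolution of singularities.

For the additive Chow groups
$\TCH^{n+1}(k,n+1;m-1) = \CH^{n+1}(\A^1_k|m\{0\},n)$, we get a complete answer at
each level $m \ge 1$.

\begin{cor}\label{cor:Add}
The map $cyc$ induces a homomorphism
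\[
\TCH^{n+1}(k,n+1;m-1) \to K_n(\A^1_k, m\{0\}) \cong K_{n+1}(k[t]/(t^m),(t))
\]
if and only if $(k,n)$ is tame or $p \nmid m$.
\end{cor}

\subsection{Comments and questions}\label{sec:Comments}
(1) Theorem~\ref{thm:Main-1}(2) is special to 0-cycles. Its analogue for 1-cycles
fails even rationally in characteristic zero (Example~\ref{exm:1-cycle}).

(2) Some global hypothesis is needed in Theorem~\ref{thm:Main-3}(2). For instance,
let $D$ be a multiple of a line in $\A^2_k$. Every closed point outside $D$ then
factors through a parallel affine line over its residue field. The push-forward
from a rational point to an affine line is zero, so $cyc = 0$.

(3) We do not have a closed-form test for the vanishing of $\ov{\theta}_x$ at an
arbitrary singular point of $D_\red$. In particular, our results leave the
following boundary case open.

\begin{ques}
Let $n \ge 1$ and $[k:k^p] = p^n$. If $D$ is a reduced divisor with singular
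components on a regular variety, is $D$ sufficient?
\end{ques}

\subsection{An outline of the paper}\label{sec:Outline}
We follow \cite{GK} in studying a rational equivalence through a Milnor symbol
on a curve. The difference is that we do not try to lift this symbol to relative
$K$-theory. We compute the obstruction to lifting it at each point over $D$.
The reciprocity formula which allows this is proven in \S~\ref{sec:Prelim}, and
the required facts on Milnor $K$-theory are collected in \S~\ref{sec:Milnor}.

The key step is in \S~\ref{sec:Local}. There we show that the local obstructions
from all curves through a point $x$ lie in a single group, which can be computed
on any one regular branch through $x$. This gives the existence results in
\S~\ref{sec:Proof}. The non-existence results are proven in \S~\ref{sec:Sharp},
by projecting to $\P^1_k$ and using the Dennis trace.
We treat singular varieties in \S~\ref{sec:Sing}.

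\section{Relative $K$-theory and 0-cycles with modulus}\label{sec:Prelim}

\subsection{Notations}
We let $\square = \P^1_k \setminus \{1\}$, with faces $0$ and $\infty$. A Milnor
symbol and its image in Quillen $K$-theory will be denoted in the same way.
Under this map, norms correspond to push-forwards, and tame symbols correspond to
boundary maps up to a universal sign (see \cite[\S~11]{GK}).
For $\un{b} = (b_1, \ldots, b_{n-1})$, we write
$\dlog \un{b} = \dlog b_1 \wedge \cdots \wedge \dlog b_{n-1}$.

If $p > 0$, the inequality $[k:k^p] < p^n$ is equivalent to $\Omega^n_k = 0$.
Since $[k:k^p]$ does not change under finite extensions, neither does the
tameness of $(k,n)$.

\subsection{Relative $K$-theory with support}\label{sec:Rel-K}
Let $X$ be a Noetherian scheme, $D$ a closed subscheme and $Z$ a closed subset.
We let $K^Z(X,D)$ be the homotopy fiber of the map $K^Z(X) \to K^{Z \cap D}(D)$ of
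non-connective $K$-theory spectra. For affine schemes, we also use rings and
ideals in this notation. We shall use the following standard consequences of
\cite[\S\S~3, 7]{TT} and d\'evissage.

(K1) For closed $Z' \subseteq Z$, there is a fiber sequence
\[
K^{Z'}(X,D) \to K^Z(X,D) \to K^{Z \setminus Z'}(X \setminus Z', D \setminus Z').
\]
For a closed point $x$, the spectrum $K^x(X,D)$ does not change if $X$ is replaced
by $\Spec \sO_{X,x}$. If $x \notin D$ is regular, then
$i_{x*} \colon K(k(x)) \to K^x(X,D)$ is an equivalence.

(K2) There are natural products
$K^Z(X,D) \wedge K^{Z'}(X) \to K^{Z \cap Z'}(X,D)$.
They commute up to sign with the boundary maps of (K1).

(K3) Call $h \colon Y \to X$ \emph{good} if it is proper, of finite Tor-dimension,
and Tor-independent of $D \inj X$. Let $E = h^{-1}(D)$. If $D$ is an effective
Cartier divisor, Tor-independence means that $E$ is one too. A good morphism has
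push-forward maps $h_* \colon K^{Z}(Y,E) \to K^{h(Z)}(X,D)$, compatible with
composition and flat base change. They come from a morphism from
$K(Y) \to K(E)$ to $K(X) \to K(D)$ which is linear over the latter arrow of ring
spectra. Passing to fibers in either variable gives
\[
h_*(h^*\alpha \cdot \gamma) = \alpha \cdot h_*\gamma, \qquad
h_*(\alpha' \cdot h^*\gamma') = h_*\alpha' \cdot \gamma'.
\]
Here $\alpha \in K_*(X,D)$ and $\alpha' \in K_*(Y,E)$, while $\gamma$ and
$\gamma'$ are absolute classes with support on $Y$ and $X$, respectively.

We also recall that $K_1(R,I) = (1+I)^\times$ for a proper ideal $I$ in a local
ring $R$ (see \cite[III.2.4]{Weibel}).

\subsection{The cycle class map}\label{sec:Cycles}
Let $X$ be a variety of dimension $d$ and $D' \subseteq X$ a closed subscheme.
The group $z^{d+n}(X|D',n)$ is free on the closed points of
$(X \setminus D') \times (\square \setminus \{0,\infty\})^n$.

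Let $W \subset (X \setminus D') \times \square^{n+1}$ be an integral closed curve
meeting all faces properly. Let $C$ be the normalization of its closure in
$X \times (\P^1_k)^{n+1}$, and let $F = k(C)$. The projections give a proper map
$\phi \colon C \to X$ and functions $g_1, \ldots, g_{n+1} \in F \setminus \{0,1\}$.
We set
\[
g = \{g_1, \ldots, g_{n+1}\} \in K^M_{n+1}(F).
\]
For a closed point $c \in C$, let $v_c$ be its valuation and let $v_c(D')$ be the
valuation of the ideal $\sI_{D'}\sO_{C,c}$. The curve $W$ is \emph{admissible with
modulus $D'$} if
\begin{equation}\label{eqn:Modulus}
\sum_{i=1}^{n+1} \max\{0, v_c(g_i - 1)\} \ge v_c(D')
\quad \text{for all closed } c \in C.
\end{equation}
These curves generate $z^{d+n}(X|D',n+1)$, and $\CH^{d+n}(X|D',n)$ is the cokernel
of $\partial = \sum_i (-1)^i(\partial^\infty_i - \partial^0_i)$. For a Cartier
divisor, this is the definition of \cite{BS}.

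Suppose that $D \subseteq D'$ and that $X \setminus D$ is regular. For a generator
$z$ of $z^{d+n}(X|D',n)$, the projection $h_z \colon \Spec k(z) \to X$ is good
for $D$. As in \cite[\S~4.1]{GK}, we set
\[
cyc([z]) = h_{z*}\{y_1(z), \ldots, y_n(z)\} \in K_n(X,D),
\]
where $y_1, \ldots, y_n$ are the coordinates of $\square^n$.

\subsection{A reciprocity formula}\label{sec:Rec}
Let $W$ be admissible with modulus $D'$. Suppose that $\phi$ is the composite of a
closed immersion $C \inj P$ and a morphism $\pi \colon P \to X$ which is good
for $D$. Put $E = \pi^{-1}(D)$ and assume that $P \setminus E$ is regular.
For a closed point $c \in C$, let $\fp$ and $I$ be the ideals of $C$ and $E$ in
$R = \sO_{P,c}$. By (K1), there is an exact sequence
\begin{equation}\label{eqn:delta}
K^{V(\fp)}_{n+1}(R,I) \to K_{n+1}(F) \xrightarrow{\delta_c} K^c_n(P,E).
\end{equation}

\begin{lem}\label{lem:Rec}
In $K_n(X,D)$, we have
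\[
cyc(\partial W) = \pm \sum_{c \in C \cap E} \pi_* \delta_c(g).
\]
\end{lem}
\begin{proof}
Let $\partial_c$ be the tame symbol at $c$. If $g_i(c) = 1$ for some $i$, then
$\partial_c(g) = 0$. By \eqref{eqn:Modulus}, this applies to all points over $D'$.
The remaining points of $C$ form the normalization of $W$. At such a point, at
most one $g_i$ is a non-unit, by the face condition. So, up to a sign depending
only on $n$, the element $\partial_c(g)$ is $(-1)^i v_c(g_i)$ times the symbol of
the other $g_j(c)$. The multiplicities of $\partial W$ can be computed on the
normalization. The projection formula therefore gives, as in
\cite[\S\S~5, 6]{GK},
\[
cyc(\partial W) = \pm \sum_{c \in C \setminus E} (\phi|_c)_* \partial_c(g)
= \pm \sum_{c \in C \setminus E} \pi_*\delta_c(g).
\]
On the other hand, by (K1) and passage to the limit, the composite
\[
K_{n+1}(F) \xrightarrow{(\delta_c)} \bigoplus_{c \in C} K^c_n(P,E) \to K^C_n(P,E)
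\]
is zero. We conclude by applying $\pi_*$.
\end{proof}

\section{The Milnor $K$-theory of a discretely valued field}\label{sec:Milnor}
Let $\sO$ be a discrete valuation ring containing a field of characteristic
$p \ge 0$. Let $\fm = (t)$ be its maximal ideal, $\kappa$ its residue field and
$F$ its fraction field. For $m \ge 1$, we consider the subgroups
\[
V^m = \{1 + \fm^m, \sO^\times, \ldots, \sO^\times\} \ \subseteq \
U^m = \{1 + \fm^m, F^\times, \ldots, F^\times\}
\]
of $K^M_{n+1}(F)$ generated by the indicated symbols. They coincide if $n = 0$.
If $n \ge 1$, the relation $\{t,t\} = \{-1,t\}$ shows that $U^m$ is generated by
$V^m$ and the symbols $\{u, b_1, \ldots, b_{n-1}, t\}$ with $u \in 1 + \fm^m$ and
$b_i \in \sO^\times$.

The results of this section are essentially known. They go back to the study of
the filtration $U^\bullet$ by Bloch \cite{Bloch} and Bloch--Kato \cite[\S~4]{BlK};
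see also \cite[\S~2]{RS} and \cite[\S~3.2]{GK}. We give the arguments because the
exact indices matter here.

\begin{lem}\label{lem:Milnor}
Let $m \ge 1$.
\begin{enumerate}
\item If $g_i \in F \setminus \{0,1\}$ and $\sum_i \max\{0, v(g_i-1)\} \ge m$,
then $\{g_1, \ldots, g_{n+1}\} \in U^m$.
\item $U^{m+1} \subseteq V^m$.
\item For $n \ge 1$, there is a surjective homomorphism
\[
\rho_m \colon \Omega^{n-1}_\kappa \to U^m/V^m, \qquad
a \dlog \un{b} \mapsto \{1 + \wt{a}t^m, \wt{b}_1, \ldots, \wt{b}_{n-1}, t\},
\]
where the tildes denote arbitrary lifts to $\sO$.
\end{enumerate}
\end{lem}
\begin{proof}
For non-zero $a, b \in \fm$, we have
$1 + \frac{ab}{1+a} = \frac{1 + a(1+b)}{1+a}$. The Steinberg relation gives
\[
\{1+a, 1+b\} = - \Big\{1 + \frac{ab}{1+a}, -a(1+b)\Big\}.
\]
Applying this repeatedly to the entries $g_i \in 1 + \fm$ proves (1).

For non-zero $a \in \fm$, let $w = (t-1)/(1-a) \in \sO^\times$. Then
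$1 - aw = (1-at)/(1-a)$, so that
$\{1-at,t\} = -\{1-at,a\} = -\{1-aw,a\} = \{1-aw,w\}$. That is,
\begin{equation}\label{eqn:Identity}
\{1-at,t\} = \Big\{\frac{1-at}{1-a}, \frac{t-1}{1-a}\Big\}.
\end{equation}
Taking $a \in \fm^m$ proves (2).

By \cite[(4.3)]{BlK}, the formula in (3) defines a homomorphism
$\Omega^{n-1}_\kappa \to U^m/U^{m+1}$. Now (3) follows from (2) and the above
list of generators of $U^m$.
\end{proof}

\begin{prop}\label{prop:UV}
We have $U^m = V^m$ if $m$ is invertible in $\kappa$, or if $(\kappa,n)$ is tame.
\end{prop}
\begin{proof}
We may assume $n \ge 1$, and must show that $\rho_m = 0$. For $a \in \sO^\times$,
the relation $\{1 - at^m, at^m\} = 0$ gives $m\{1-at^m,t\} = -\{1-at^m,a\}$.
Hence $\rho_m(m\omega) = 0$ for every $\omega$. This settles the case when $m$ is
invertible in $\kappa$.

It remains to consider the case $p > 0$ and $\Omega^n_\kappa = 0$. Note that
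$p$ kills $U^m/V^m$. For $s \ge 0$, let $G_s \subseteq \Omega^{n-1}_\kappa$ be
generated by the forms $a^{p^s}\dlog \un{b}$ and, if $n \ge 2$, the forms
$b_1^{p^i} \dlog \un{b}$ with $0 \le i < s$.

Write $m = p^s m_0$ with $p \nmid m_0$. We claim that $\rho_m(G_s) = 0$.
For $a \in \sO^\times$ and $0 \le i \le s$, we have
\[
\{1 - a^{p^i}t^m, a t^{m/p^i}\} = p^i \{1 - at^{m/p^i}, at^{m/p^i}\} = 0.
\]
For $i = s$, this shows that $m_0 \rho_m$ kills the generators of the first kind.
Hence so does $\rho_m$. For $i < s$ and units $b_j \in \sO^\times$, it gives
\[
\{1 - b_1^{p^i}t^m, b_1, b_2, \ldots, b_{n-1}, t\} =
-\frac{m}{p^i}\{1 - b_1^{p^i}t^m, t, b_2, \ldots, b_{n-1}, t\}.
\]
The right side lies in $pU^m \subseteq V^m$. This proves the claim.

Finally, $G_s = \Omega^{n-1}_\kappa$ for all $s$. This is clear for $s = 0$.
Since all $(n-1)$-forms are closed, the inverse Cartier operator
\[
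\Omega^{n-1}_\kappa \to \Omega^{n-1}_\kappa/d\Omega^{n-2}_\kappa, \qquad
a \dlog \un{b} \mapsto a^p \dlog \un{b},
\]
is surjective. It maps $G_s$ into the image of $G_{s+1}$, and $G_{s+1}$ contains
$d\Omega^{n-2}_\kappa$. We conclude by induction on $s$.
\end{proof}

\section{The local obstruction}\label{sec:Local}
Let $(R,\fm)$ be a regular local ring containing a field, with closed point $x$
and residue field $\kappa$. Let $0 \ne f \in \fm$. All relative $K$-groups in this
section are taken with respect to the divisor of $f$.

\subsection{The map $\theta_x$}
Let $n \ge 1$. For $u \in 1 + fR = K_1(R,(f))$ and $\beta \in K^M_{n-1}(\kappa)$,
we define
\[
[u|\beta]_x = u \cdot i_{x*}\beta \in K^x_n(R,(f)).
\]
Let $\Theta_x$ be the subgroup generated by these elements. For $n = 0$, we set
$\Theta_x = 0$.

Let $h \colon Y \to \Spec R$ be good and let $y$ be a regular closed point of $Y$.
For $\beta \in K^M_{n-1}(k(y))$, the first formula in (K3) gives
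\begin{equation}\label{eqn:PF}
h_*[h^*u|\beta]_y = [u|\Nm_{k(y)/\kappa}\beta]_x.
\end{equation}

Suppose that $R = \sO$ is a discrete valuation ring and $v(f) = m$. Let
$\delta \colon K_{n+1}(F) \to K^x_n(\sO,(f))$ be the boundary map. For
$u \in 1 + \fm^m$ and $\eta \in K^M_n(F)$, (K2) gives
$\delta(u \cdot \eta) = \pm [u|\partial_x \eta]_x$. Therefore
\begin{equation}\label{eqn:DVR}
\delta(V^m) = 0 \qquad \text{and} \qquad \delta(U^m) = \Theta_x.
\end{equation}
This also holds for $n = 0$, since then $U^m = K_1(\sO,(f))$.

By a \emph{branch} of $R$, we shall mean a quotient of $R$ which is a discrete
valuation ring. Every non-zero element of $R$ remains non-zero on some branch.
Indeed, if $t_1, t_2$ are part of a regular system of parameters, the elements
$t_1 - t_2^N$ for $N \ge 1$ are pairwise non-associate regular parameters. One of
them does not divide the given element, and we continue by induction on
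$\dim R$.

\begin{lem}\label{lem:theta}
For $n \ge 1$, there is a surjective homomorphism
\[
\theta_x \colon \Omega^{n-1}_\kappa \to \Theta_x, \qquad
a \dlog \un{b} \mapsto [1 + \wt{a}f | \{b_1, \ldots, b_{n-1}\}]_x.
\]
It is zero if there is a branch on which $f$ has finite valuation $m$ and
$U^m = V^m$.
\end{lem}
\begin{proof}
Choose a branch $\iota \colon \Spec \sO \inj \Spec R$ on which $f = \epsilon t^m$
with $\epsilon \in \sO^\times$. By \eqref{eqn:PF} and the formula for $\delta$,
we have
\[
[1 + \wt{a}f | \{b_1, \ldots, b_{n-1}\}]_x =
\pm \iota_* \delta \rho_m(\ov{\epsilon}\, a \dlog \un{b}),
\]
with a sign depending only on $n$. The right side makes sense by
\eqref{eqn:DVR}, and both assertions follow.
\end{proof}

The freedom to choose the branch gives the following.

\begin{lem}\label{lem:Vanish}
We have $\Theta_x = 0$ in each of the following cases.
\begin{enumerate}
\item $(\kappa,n)$ is tame.
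\item $f = t_1^m f_1$, where $t_1 \in \fm \setminus \fm^2$ does not divide $f_1$
and $m$ is invertible in $\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
Case (1) follows from Lemma~\ref{lem:theta} and Proposition~\ref{prop:UV}.
In case (2), it is enough to find a branch on which the valuation of $f$ is
invertible in $\kappa$. This is clear if $r = \dim R$ is $1$.

If $r \ge 2$, choose a branch of $R/(t_1)$ on which $f_1$ has finite valuation
$l \ge 0$. We can extend $t_1$ to a regular system of parameters so that this
branch is $R/(t_1, t_3, \ldots, t_r)$. Modulo $(t_3, \ldots, t_r)$, we then have
$f_1 = w t_2^l + w' t_1$ with $w$ a unit. For $N > l$, the valuation of $f$ on
$R/(t_1 - t_2^N, t_3, \ldots, t_r)$ is thus $mN + l$. This is invertible in
$\kappa$ for one of any two consecutive values of $N$.
\end{proof}

\subsection{Behavior under push-forward}
The next result is the key step. It shows that singular curves and residue field
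extensions create no further obstruction.

\begin{prop}\label{prop:Transfer}
Let $h \colon Y \to \Spec R$ be good and let $y$ be a regular closed point of $Y$.
Then $h_*\Theta_y \subseteq \Theta_x$, with equality if $k(y)/\kappa$ is
separable. If $k(y) = \kappa$, then $h_* \circ \theta_y = \theta_x$.
\end{prop}
\begin{proof}
We may assume $n \ge 1$. The last assertion follows from \eqref{eqn:PF} and
Lemma~\ref{lem:theta}, as we can choose the lift $\wt{a}$ in $R$.

In general, choose a tower
$\kappa = \kappa_0 \subset \cdots \subset \kappa_N = k(y)$ in which each
$\kappa_i = \kappa_{i-1}(\mu_i)$ is separable, or purely inseparable of degree
$p$, over $\kappa_{i-1}$. Set $R_0 = R$ and $R_i = R_{i-1}[T_i]/(Q_i)$, where
$Q_i$ is a monic lift of the minimal polynomial of $\mu_i$. Then $R_i$ is finite
and free over $R_{i-1}$. It is regular and local, with maximal ideal $\fm R_i$
and residue field $\kappa_i$. Consider the good morphisms
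\[
Y \longleftarrow (\P^1)^N_Y \longrightarrow (\P^1)^N_R
\longleftarrow \Spec R_N
\]
over $R$. The point $y$, the points $(y,\mu_1, \ldots, \mu_N)$ and
$(x, \mu_1, \ldots, \mu_N)$, and the closed point of $\Spec R_N$ correspond under
these maps. They are all regular with residue field $k(y)$. By the last
assertion, their four groups $\Theta$ have the same image in $K^x_n(R,(f))$.
By induction on $N$, we may therefore assume that $Y = \Spec R_1$. Write
$\kappa' = \kappa_1 = \kappa(\mu)$.

As $\fm R_1$ is maximal, flat base change gives
$h^* i_{x*}\beta = i_{y*}(\beta_{\kappa'})$ for $\beta \in K^M_{n-1}(\kappa)$.
For $u' \in 1 + fR_1$, the second formula in (K3) then gives
$h_*[u'|\beta_{\kappa'}]_y = [\Nm_{R_1/R}(u')|\beta]_x$.
Since $\Nm(1 + \wt{a}f) \equiv 1 + \Tr(\wt{a})f$ modulo $f^2$, we obtain
\begin{equation}\label{eqn:Trace}
h_*\theta_y(a \dlog \un{b}) = \theta_x(\Tr_{\kappa'/\kappa}(a) \dlog \un{b})
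\qquad (a \in \kappa', \ b_i \in \kappa^\times).
\end{equation}
If $\kappa'/\kappa$ is separable, these forms generate $\Omega^{n-1}_{\kappa'}$
and the trace is surjective. So $h_*\Theta_y = \Theta_x$.

Suppose that $\kappa'/\kappa$ is purely inseparable of degree $p$. The group
$\Omega^{n-1}_{\kappa'}$ is generated by the forms in \eqref{eqn:Trace} and, if
$n \ge 2$, the forms
\[
a \, d\mu \wedge \dlog b_2 \wedge \cdots \wedge \dlog b_{n-1}
\qquad (a \in \kappa', \ b_i \in \kappa^\times).
\]
The $p$ elements $(\mu - j)^{-1}$ with $j \in \F_p$ are a basis of $\kappa'$ over
$\kappa$. Indeed, a non-trivial linear relation would give a non-zero polynomial
of degree less than $p$ vanishing at $\mu$. Hence
$a \, d\mu = \sum_j a_j \dlog(\mu - j)$ with $a_j \in \kappa$.
So $\theta_y$ sends the second kind of generator to a sum of elements
$[h^*u|\beta]_y$ with $u \in 1 + fR$. These are mapped into $\Theta_x$ by
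\eqref{eqn:PF}.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main-2}}\label{sec:Proof}
Let $X$ be a regular variety and let $D \le D'$ be effective divisors. For a
closed point $x \in D$, we apply \S~\ref{sec:Local} to $\sO_{X,x}$ and a local
equation $f$ of $D$. We let $\ov{\theta}_x$ be the composite of $\theta_x$ with
$K^x_n(X,D) \to K_n(X,D)$. Its image $\ov{\Theta}_x$ is independent of $f$.
For an admissible curve, the map $\phi \colon C \to X$ is good because $X$ is
regular. So Lemma~\ref{lem:Rec} applies with $P = C$.

\begin{proof}[Proof of Theorem~\ref{thm:Main-2}]
Let $W$ be admissible with modulus $D'$. Let $c \in \phi^{-1}(D)$ and
$m = v_c(D)$. By Lemma~\ref{lem:Milnor}(1), the symbol $g$ lies in $U^{v_c(D')}$
for the ring $\sO_{C,c}$. If $\phi(c)$ lies on $D' - D$, then
$v_c(D') \ge m+1$. In this case $g \in V^m$, and so $\delta_c(g) = 0$.
In any case, $\delta_c(g) \in \Theta_c$ by \eqref{eqn:DVR}, and
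$\phi_*\Theta_c \subseteq \Theta_{\phi(c)}$ by Proposition~\ref{prop:Transfer}.
Lemma~\ref{lem:Rec} now shows that $cyc(\partial W)$ lies in the asserted sum.

For the opposite inclusion, we may assume $n \ge 1$. Let $x \in D$ be a closed
point outside $D' - D$ and let $a, b_1, \ldots, b_{n-1} \in k(x)^\times$.
Choose a branch $\sO$ of $\sO_{X,x}$ on which $f \ne 0$. Let
$\phi \colon C \to X$ be the normalization of the closure of $\Spec \sO$ in $X$.
It has a point $c$ with $\sO_{C,c} = \sO$, and $\phi^{-1}(D')$ is finite.
By the approximation theorem, we can successively choose
$g_1, \ldots, g_{n+1} \in k(C) \setminus \{0,1\}$ as follows.
\begin{enumerate}
\item $g_1 = 1 + \wt{a}f$ for a lift $\wt{a} \in \sO$ of $a$, and
$v_{c'}(g_1 - 1) > v_{c'}(D')$ for all $c' \ne c$ in $\phi^{-1}(D')$.
\item $g_2, \ldots, g_n \in \sO^\times$ lift $b_1, \ldots, b_{n-1}$, and
$g_{n+1}$ is a uniformizer of $\sO$.
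\item Each $g_j$ is a unit at the zeros and poles of $g_1, \ldots, g_{j-1}$.
\end{enumerate}
These conditions are compatible because $g_1, \ldots, g_n$ are units at $c$.

The map $(\phi, g_1, \ldots, g_{n+1}) \colon C \to X \times (\P^1_k)^{n+1}$ is
finite and birational onto its image. Let $W$ be the intersection of the image
with $X \times \square^{n+1}$. It lies over $X \setminus D'$ and satisfies
\eqref{eqn:Modulus} by (1). It meets the faces properly by (3).
At each $c' \ne c$ over $D$, we have $\delta_{c'}(g) = 0$ by (1),
Lemma~\ref{lem:Milnor}(2) and \eqref{eqn:DVR}. Therefore
\[
cyc(\partial W) = \pm \phi_*\delta_c(g) = \pm \phi_*\theta_c(a \dlog \un{b})
= \pm \ov{\theta}_x(a \dlog \un{b}).
\]
These elements generate $\ov{\Theta}_x$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Main-1}(1), (2) and~\ref{thm:Main-3}(1)]
We apply Theorem~\ref{thm:Main-2}. If $D' = D + D_\red$, the sum is empty.
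If $(k,n)$ is tame, all its terms vanish by Lemma~\ref{lem:Vanish}(1).
If $D' = D^\sharp$, a point of $D$ outside $D' - D$ lies on some $D_i$ with
$p \nmid m_i$. If this $D_i$ is regular, the corresponding term vanishes by
Lemma~\ref{lem:Vanish}(2).
\end{proof}

\section{The non-vanishing of the obstruction}\label{sec:Sharp}
In the first two subsections, we assume that $(k,n)$ is wild. There are then
$a, b_1, \ldots, b_{n-1} \in k^\times$ such that
\begin{equation}\label{eqn:Indep}
da \wedge \dlog \un{b} \ne 0 \quad \text{in } \Omega^n_k.
\end{equation}

\subsection{The case of the affine line}

\begin{lem}\label{lem:Line}
Let $m \ge 1$ be divisible by $p$. For $(X,D) = (\A^1_k, m\{0\})$ and $f = t^m$,
condition \eqref{eqn:Indep} implies that $\ov{\theta}_0(a \dlog \un{b}) \ne 0$.
\end{lem}
\begin{proof}
Let $\sO = k[t]_{(t)}$, $F = k(t)$ and $A = k[t]/(t^m)$. Consider
\[
\xi = \Big\{\frac{1 - at^m}{1 - at^{m-1}}, \frac{t-1}{1 - at^{m-1}},
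b_1, \ldots, b_{n-1}\Big\} \in K_{n+1}(\sO).
\]
By \eqref{eqn:Identity}, its image over $F$ is
$\xi_F = \{1 - at^m, t, b_1, \ldots, b_{n-1}\}$. Hence
$\delta(\xi_F) = \pm\theta_0(a \dlog \un{b})$.

The spectrum $K^{\{0\}}(\sO,(t^m))$ is the fiber of
$K(\sO) \to K(F) \times K(A)$. So $\delta(\xi_F)$ is, up to sign, the boundary of
$\xi_A \in K_{n+1}(A)$. The kernel of the boundary map
$K_{n+1}(A) \to K_n(\A^1_k,m\{0\})$ is the image of
$K_{n+1}(k[t]) = K_{n+1}(k)$. As $\xi_A$ restricts to zero at $t = 0$, it suffices
to prove that $\xi_A \ne 0$.

The module $\Omega^{n+1}_\sO$ is free, so we can compute the logarithmic form of
the symbol $\xi$ over $F$. It is
\[
-\frac{t^{m-1}}{1 - at^m}\, da \wedge dt \wedge \dlog \un{b}.
\]
The Dennis trace $K_*(A) \to HH_*(A/\F_p)$ is multiplicative. Up to sign, it
therefore takes a symbol to the image of its logarithmic form under
$\Omega^*_A \to HH_*(A/\F_p)$ (see \cite[\S~8.4]{Loday}).
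Let $A_0 = \F_p[t]/(t^m)$. The field $k$ is a filtered colimit of smooth
$\F_p$-algebras, so the K\"unneth and Hochschild--Kostant--Rosenberg theorems give
\[
HH_*(A/\F_p) \cong \Omega^*_k \otimes_{\F_p} HH_*(A_0/\F_p).
\]
The trace of $\xi_A$ is thus $\pm (da \wedge \dlog \un{b}) \otimes t^{m-1}dt$.
Since $p \mid m$, the module $HH_1(A_0/\F_p) = \Omega^1_{A_0}$ is free over $A_0$
on $dt$. Hence this element is non-zero.
\end{proof}

Corollary~\ref{cor:Add} follows from Theorem~\ref{thm:Main-2} and
Lemmas~\ref{lem:Vanish} and~\ref{lem:Line}.

\subsection{The case of proper varieties}

\begin{prop}\label{prop:Proper}
Let $D$ be an effective divisor on a regular proper variety $X$, and let $x \in D$
be a closed point with $k(x)/k$ separable. Suppose that $B$ is an effective
divisor such that $pB \le D$, with equality near $x$. Let $s_0$ be the canonical
section of $\sO_X(B)$, and suppose that there is a global section $s_1$ with
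$s_1(x) \ne 0$. Then $\ov{\Theta}_x \ne 0$.

If $k(x) = k$ and $f = (s_0/s_1)^p$, then
$\ov{\theta}_x(a \dlog \un{b}) \ne 0$ whenever \eqref{eqn:Indep} holds.
\end{prop}
\begin{proof}
We may assume that $X$ is integral. Let $\Gamma \subset X \times \P^1_k$ be the
closure of the graph of $t = s_0/s_1$, with projections $h \colon \Gamma \to X$ and
$q \colon \Gamma \to \P^1_k$. The map $h$ is an isomorphism over a neighborhood of
$x$. Since $t \ne 0$ and $t(x) = 0$, the proper map $q$ is dominant. It is
therefore flat, and hence good.

On $q^{-1}(\A^1_k)$, we have $s_0 = ts_1$. So $E = q^{-1}(p\{0\})$ is a closed
subscheme of $h^{-1}(D)$, and the two agree near $x$. We get maps
\[
K_n(X,D) \xrightarrow{h^*} K_n(\Gamma,E) \xrightarrow{q_*}
K_n(\P^1_k,p\{0\}) \to K_n(\A^1_k,p\{0\}).
\]
By Proposition~\ref{prop:Transfer}, their composite takes $\ov{\Theta}_x$ onto
$\ov{\Theta}_0$. If $k(x) = k$, it takes $\ov{\theta}_x(\omega)$ to
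$\ov{\theta}_0(\omega)$. We conclude by Lemma~\ref{lem:Line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-3}(2)]
Suppose that $D' \ge D$ but $D' \not\ge D^\sharp$. Some $D_i$ with $p \mid m_i$ is
then not a component of $D' - D$. Let $B = \sum_j \lfloor m_j/p \rfloor D_j$.
Since $D_i$ is generically smooth, its closed points with separable residue field
are dense. Choose such a point $x$ outside the other components of $D'$ and
outside the base locus of $|B|$. Then $\ov{\Theta}_x \ne 0$ by
Proposition~\ref{prop:Proper}. So $D'$ is not sufficient, by
Theorem~\ref{thm:Main-2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-1}(3)]
The first assertion is a special case of Theorem~\ref{thm:Main-3}(2).
Suppose that $[k:k^p] > p^n$ and $d \ge 2$. Choose
$\lambda, a, b_1, \ldots, b_{n-1} \in k^\times$ with
$d\lambda \wedge da \wedge \dlog \un{b} \ne 0$. As $\lambda \notin k^p$, the
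hypersurface
\[
Y = \{T_1^p = \lambda T_2^p\} \subset \P^d_k
\]
is integral. Let $D = mY$ and $x = (1:0:\cdots:0)$, and take
$f = (T_1^p - \lambda T_2^p)^m/T_0^{pm}$.

Let $k' = k(\mu)$ with $\mu^p = \lambda$. Over $k'$, we have $D = pB$, where $B$ is
defined by $s_0 = (T_1 - \mu T_2)^m$. Moreover, $f = (s_0/T_0^m)^p$. Since
\[
\Omega^1_{k'} = \big((k' \otimes_k \Omega^1_k)/k'd\lambda\big) \oplus k' d\mu,
\]
condition \eqref{eqn:Indep} holds over $k'$. By flat base change, the map
$K_n(\P^d_k,D) \to K_n(\P^d_{k'},D_{k'})$ takes $\ov{\theta}_x(a \dlog \un{b})$ to
the element given by the same formula over $k'$. The latter is non-zero by
Proposition~\ref{prop:Proper}. So $D$ is not sufficient, by
Theorem~\ref{thm:Main-2}.
\end{proof}

\subsection{Cycles of positive dimension}
The following example rests on the well-known non-trivial class in $K_2$ of the
coordinate axes (see \cite{DK}).

\begin{exm}\label{exm:1-cycle}
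Let $k$ have characteristic zero. Let $X = \Spec k[x,y]$, $D = \{xy = 0\}$ and
$H = \{xy = 1\}$. The graph of $(1 - xy, y)$ in $X \times \square^2$ is an
admissible surface with modulus $D$. Up to sign, its boundary is the graph of the
unit $y$ on $H$. Since $H$ is regular and disjoint from $D$, the natural class of
this 1-cycle is the image of $y \in K_1(H)$ in $K_1(X,D)$. We claim that this
class has infinite order.

The Dennis--Stein symbol $\xi = \langle x,y \rangle \in K_2(X \setminus H)$ equals
$\{1 - xy, y\}$ generically. So its boundary in $K_1(H)$ is $y^{\pm 1}$.
Suppose that $N \ge 1$ kills the class. By (K1), $N\xi$ then has the same boundary
as an element of $K_2(X \setminus H, D)$. The two differ by an element of
$K_2(X) = K_2(k)$, so $N\xi|_D$ comes from $K_2(k)$. But its logarithmic form in
$\Omega^2_{D/k} \cong k \, dx \wedge dy$ is $\pm N dx \wedge dy \ne 0$, a
contradiction.
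\end{exm}

\section{The cycle class map for singular varieties}\label{sec:Sing}
We now let $X$ be any variety of dimension $d$. The map $\phi \colon C \to X$ need
not have finite Tor-dimension. We therefore apply Lemma~\ref{lem:Rec} with
$P = \P^N_X$, and use the Jacobian ideal to control the kernel of $\delta_c$.

\subsection{The ideal $\sJ$}
Choose a finite affine open cover of $X$. Present each member as
$\Spec Q/\fa$ with $Q = k[T_1, \ldots, T_r]$, and let $e = r - d$.
Let $J \subseteq Q/\fa$ be generated by the $e \times e$ determinants
$\det(\tau_l G_i)$, where $G_1, \ldots, G_e \in \fa$ and $\tau_1, \ldots, \tau_e$
are derivations of $Q$, not necessarily $k$-linear.
The Jacobian criterion says that $Q/\fa$ is regular at a prime if and only if one
of these determinants is a unit there. For imperfect $k$, this is Zariski's
theorem \cite[Theorem~30.5]{Mat}.

We let $\sJ$ be any coherent ideal with zero set $X_\sing$ which is contained in
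$J$ on each member of the cover. A large power of the ideal of $X_\sing$ has this
property. If $k$ is perfect, so does the Jacobian ideal
${\rm Fitt}_d(\Omega^1_{X/k})$.

Let $C \subset P = \P^N_X$ be a regular integral closed curve whose generic point
lies over the regular locus of $X$. Fix a closed point $c \in C$. Write
$R = \sO_{P,c}$, $\sO_{C,c} = R/\fp$ and $F = k(C)$.

\begin{lem}\label{lem:Matrix}
There are an integer $e \ge 0$, generators $w_1, \ldots, w_M$ of $\fp$ with
$M = e + \dim R_\fp$, and an $e \times M$ matrix $(a_{ij})$ over $R$ such that
\[
\sum_j a_{ij}w_j = 0 \quad (1 \le i \le e) \qquad \text{and} \qquad
v_c(\Delta) \le v_c(\sJ),
\]
where $\Delta = \det(a_{ij})_{1 \le i,j \le e}$.
\end{lem}
\begin{proof}
Using a member of the cover, write $R = \wt{R}/\fa\wt{R}$, where $\wt{R}$ is a
local ring of $\A^{r+N}_k$. As $C$ is regular, its ideal in $\wt{R}$ has
$M = r + N - 1$ generators $w_j$. Note that $\dim R_\fp = d + N - 1 = M - e$.

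Choose a generator $\det(\tau_l G_i)$ of $J$ of least valuation at $c$. This
valuation is at most $v_c(\sJ)$, which is finite. Extend the $\tau_l$ to
$\wt{R}$ and write $G_i = \sum_j a_{ij}w_j$. In $\sO_{C,c}$, we have
$\tau_l G_i = \sum_j a_{ij}\tau_l w_j$. By the Cauchy--Binet formula, some maximal
minor of $(a_{ij})$ has valuation at most that of $\det(\tau_l G_i)$.
It remains to renumber the $w_j$.
\end{proof}

\subsection{Lifting units to relative $K$-theory}
The idea of the next lemma comes from linkage. The equations
$w_{e+1}, \ldots, w_M$ cut out $C$ and a residual scheme on which $\Delta$
vanishes. They need not form a regular sequence in $R$, so we work first in the
universal situation.

\begin{lem}\label{lem:Lift}
Let $I \subsetneq R$ be an ideal not contained in $\fp$, and let $s \in I$.
Then $1 + s\Delta \in F^\times$ is in the image of
$K_1^{V(\fp)}(R,I) \to K_1(F)$.
\end{lem}
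\begin{proof}
We may assume that $s \notin \fp$. With indeterminates $A_{ij}$ and $W_j$, let
\[
\Lambda = k[A_{ij},W_j]\Big/\Big(\sum_j A_{ij}W_j\Big)_{1 \le i \le e}, \qquad
\Lambda' = \Lambda/(W_{e+1}, \ldots, W_M).
\]
We also write $\Delta$ for the leading $e \times e$ minor of $(A_{ij})$.
The scheme of pairs consisting of an $e \times e$ matrix and a vector in its
kernel has dimension $e^2$, as one sees by treating the zero and the non-zero
vectors separately. So the $M$ homogeneous equations of $\Lambda'$ define a
subscheme of codimension $M$, and form a regular sequence. In particular,
$W_{e+1}, \ldots, W_M$ is a regular sequence in $\Lambda$.

Let $S = \Spec \Lambda[\sigma, (1 + \sigma\Delta)^{-1}]$ and
$S_0 = \{\sigma = 0\}$. Define $S' \supset S'_0$ similarly using $\Lambda'$.
The regular immersion $\iota \colon S' \inj S$ is good for $S_0$.
Let $Z = V(W_1, \ldots, W_M) \subseteq S'$. By Cramer's rule, $\Delta W_j = 0$ in
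$\Lambda'$ for every $j$. Hence $\Delta = 0$ on the scheme $S' \setminus Z$.

The inclusion $S'_0 \inj S'$ has a retraction, which restricts to a retraction on
the complements of $Z$. So $K_1(S',S'_0)$ is the kernel of
$K_1(S') \to K_1(S'_0)$, and the same holds after removing $Z$.
The unit $1 + \sigma\Delta$ therefore defines an element of $K_1(S',S'_0)$ which
vanishes outside $Z$. By (K1), it lifts to $\gamma' \in K_1^Z(S',S'_0)$.

Define $\psi \colon \Spec R \to S$ by $A_{ij} \mapsto a_{ij}$, $W_j \mapsto w_j$
and $\sigma \mapsto s$. It maps $\Spec R/I$ into $S_0$, and
$\psi^{-1}(Z) = V(\fp)$. We obtain
\[
\gamma = \psi^*\iota_*\gamma' \in K_1^{V(\fp)}(R,I).
\]

To find its image in $K_1(F)$, note that $\psi$ maps $\Spec R_\fp$ into the open
set where $\sigma\Delta$ is invertible. On this open set, $S_0$ is empty and
$Z = S'$. So $\iota_*\gamma'$ restricts to the product of $1 + \sigma\Delta$ with
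the class of the Koszul complex on $W_{e+1}, \ldots, W_M$. As $\Delta$ is a unit
in $R_\fp$, the $\dim R_\fp$ elements $w_{e+1}, \ldots, w_M$ generate its maximal
ideal. Their Koszul complex is thus a resolution of $F$. Hence $\gamma$ maps to
$1 + s\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-4}]
Let $D'$ be the subscheme in (1) or (2), and let $W$ be admissible with modulus
$D'$. The curve $C$ admits an immersion into some $\P^N_k$. As $\phi$ is proper,
this gives a closed immersion $C \inj P = \P^N_X$. The projection $P \to X$ is
smooth and proper, so Lemma~\ref{lem:Rec} applies. It suffices to show that
$\delta_c(g) = 0$ for every $c \in \phi^{-1}(D)$.

Let $I = \sI_D R$ and $l = v_c(D) + v_c(\sJ) \ge 1$. By Lemma~\ref{lem:Matrix},
every element of $1 + \fm_c^l \subset \sO_{C,c}$ has the form $1 + s\Delta$ with
$s \in I$. It therefore lifts to $K_1^{V(\fp)}(R,I)$ by Lemma~\ref{lem:Lift}.
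Units of $\sO_{C,c}$ lift to units of $R$. Using (K2), we see that the image of
$V^l$ in $K_{n+1}(F)$ comes from $K^{V(\fp)}_{n+1}(R,I)$. So $\delta_c(V^l) = 0$
by \eqref{eqn:delta}.

In case (1), we have $v_c(D') \ge l + 1$. Hence $g \in U^{l+1} \subseteq V^l$ by
Lemma~\ref{lem:Milnor}. In case (2), we have $v_c(D') = l$. Hence
$g \in U^l = V^l$ by Lemma~\ref{lem:Milnor} and Proposition~\ref{prop:UV}.
\end{proof}

\begin{exm}\label{exm:Node}
Let $k$ be perfect, $X = \Spec k[x,y]/(xy)$ and $D = \{x + y = 0\}$. Then
$\sO(D) = k[x]/(x^2)$. The point $z = (1,0)$ vanishes in $\CH^1(X|D,0)$, because it
is the divisor of the function $1 - x$ on the $x$-axis.

As $1 - x$ is a unit on $X \setminus \{z\}$, the class of $z$ in $K_0(X,D)$ is, up
to sign, the boundary of $1 - x \in K_1(D) = \sO(D)^\times$. By taking
determinants, we see that the image of $K_1(X)$ in $K_1(D)$ is
$\sO(X)^\times = k^\times$. So $cyc([z]) \ne 0$, and $D$ is not sufficient for
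$n = 0$. The Jacobian ideal is $\sJ = (x,y)$, and $\sJ\sI_D = (x^2,y^2)$ has
colength one in $\sI_D$. Theorem~\ref{thm:Main-4}(2) is therefore sharp here.

If $\nu \colon X^N \to X$ is the normalization, then $K_0(X^N,\nu^*D) = 0$.
So no map $K_0(X^N,\nu^*D) \to K_0(X,D)$ preserves the classes of points. The
push-forward suggested in \cite[Remark~6.3]{GK} thus cannot exist with this
property at a fixed modulus.
\end{exm}

\end{document}
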